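\documentclass[a4paper,reqno,oneside,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,cite,hyperref}
\allowdisplaybreaks

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\bD}{\mathbf D}
\newcommand{\nn}{\mathbf n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Bb}{B^{\mathrm{bulk}}}
\newcommand{\jump}[1]{[\![#1]\!]}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

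\title[MIT Bag operator on spin manifolds to all orders]{The MIT Bag operator on spin manifolds: large mass asymptotics to all orders in the whole gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a spin manifold, each eigenvalue of the squared MIT Bag operator is known to converge, as the mass tends to $-\infty$, to an eigenvalue of the squared Dirac operator of the boundary. We determine the signed eigenvalues up to any power of the mass, uniformly in the whole mass gap. The first correction amounts to replacing the boundary by a parallel hypersurface. For this approximation both the error and the energy range are optimal. The results also cover the Dirac operator with two large masses of opposite signs, whatever their ratio. They imply a Weyl law with remainder and norm resolvent convergence with the exact rate.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
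\tableofcontents

\section{Introduction}

In the MIT Bag model, a quark confined in a hadron is described by a Dirac operator with mass $m$ on a compact region $\cK$, with a boundary condition which lets no current through $\partial\cK$. When $m$ is large and negative, the boundary becomes attractive. The gap $[-|m|,|m|]$ then fills with eigenvalues whose eigenspinors live in a thin layer along $\partial\cK$, and one would like to compute them from the geometry of this layer.

For $\cK\subset\RR^3$, this question was studied by Arrizabalaga, Le Treust and Raymond \cite{ALTR}. They compared the eigenvalues with those of an operator on $\partial\cK$, with a relative error $\mathcal O(|m|^{-1/2})$, uniformly in the range $\lambda^2\le(1-\varepsilon)m^2$. Moroianu, Ourmi\`eres-Bonafos and Pankrashkin \cite{MOP} identified the limit operator. In any Euclidean space, the $j$-th eigenvalue of the squared MIT Bag operator tends, for fixed $j$, to the $j$-th eigenvalue of the squared Dirac operator of $\partial\cK$. They found the same limit for the operator with mass $m$ in $\cK$ and mass $M$ outside, when $m\to-\infty$, $M\to+\infty$ and $m/M\to0$. Flamencourt \cite[Theorems 1.1 and 1.3]{Fla} extended both statements to spin manifolds and removed the condition on $m/M$. These theorems of \cite{MOP,Fla} give no rate, concern one eigenvalue at a time, and do not see its sign. There are related effective operators and Weyl laws for shell interactions \cite{HOP} and for Robin Laplacians \cite{PP,KKR}.

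Recent progress has mostly concerned a different regime, in which $m$ is fixed and $M\to+\infty$. There one has first-order corrections \cite{ALMR,Dum} and norm resolvent convergence \cite{BCLS}, also for some non-smooth domains \cite{BKMP}. We do not treat that regime, which is the subject of \cite[Theorem 1.2]{Fla}. For $m\to-\infty$, the results recalled above are the best we know of, and our purpose is to replace them by a complete and uniform asymptotic description.

We work in the setting of \cite{Fla}. Let $\cN$ be a connected complete Riemannian spin manifold of dimension $n\ge2$. Let $\cK\subset\cN$ be a compact $n$-dimensional submanifold with smooth non-empty boundary and outer unit normal $\nn$. Let $E$ be the restriction to $\cN$ of the spinor bundle of $\cN\times\RR$, and let $\nu$ be the unit vector of the factor $\RR$. With $(e_k)$ an orthonormal frame of $\cN$, set
\[
\cD:=\sum_{k=1}^ne_k\cdot\nabla_{e_k},\qquad \beta:=i\,\nu\cdot{}.
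\]
The MIT Bag operator and the two-masses operator are
\begin{align*}
A_m&:=\cD+m\beta,& \dom A_m&:=\{\Psi\in H^1(E_{|\cK}):\ \beta\,\nn\cdot\Psi=\Psi\text{ on }\partial\cK\},\\
B_{m,M}&:=\cD+w\beta,& \dom B_{m,M}&:=\{\Psi\in L^2(E):\ \cD\Psi\in L^2(E)\},
\end{align*}
where $w:=m\mathbf 1_\cK+M\mathbf 1_{\cK^c}$. To treat them together we put $B_{m,\infty}:=A_m$. From now on $m<0<M\le\infty$, $B:=B_{m,M}$, and
\[
\tau:=\min(-m,M),\qquad x:=\frac1{2m},\qquad y:=\frac1{2M}.
\]

Let $\partial\cK_t$ be the hypersurface at signed distance $t$ from $\partial\cK$, with $t<0$ inside $\cK$. Let $D_t$ be its intrinsic Dirac operator, and $D:=D_0$. In Section~\ref{S3} we make all the $D_t$ act on the spinor bundle $S$ of $\partial\cK$. We also fix there their sign, which for even $n$ depends on the choice of a Clifford module. Dots denote derivatives in $t$, taken at $t=0$ if no index is written.

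Fix a real number $\lambda_*\notin\sigma(D)$. For a self-adjoint operator $T$ with $\lambda_*\notin\sigma(T)$, we list with multiplicity the eigenvalues lying in the component of $\RR\setminus\sigma_{ess}(T)$ which contains $\lambda_*$:
\[
\dots\le\lambda_{-1}(T)\le\lambda_0(T)<\lambda_*<\lambda_1(T)\le\lambda_2(T)\le\dots
\]
We write $\ell_j:=1+|\lambda_j(D)|$.

The range of validity of our results is set by the bulk of the manifold. Let $\Delta_-$ and $\Delta_+$ be the Dirichlet realizations (Friedrichs extensions) of $\cD^2$ in the interior of $\cK$ and in $\cK^c$. With $\Lambda_q$ denoting the $q$-th Min-Max value, put
\[
\Theta_q:=\Lambda_q\big((\Delta_-+m^2)\oplus(\Delta_++M^2)\big),\qquad I_\varepsilon:=\{\lambda\in\RR:\ \lambda^2\le\Theta_1-\varepsilon\},
\]
the second summand being omitted if $M=\infty$. One always has $\Theta_1\ge\tau^2$. Moreover $\Lambda_1(\Delta_-)>0$, so that \emph{for $A_m$ and small $\varepsilon$ the interval $I_\varepsilon$ contains the whole closed gap $[-|m|,|m|]$}.

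Our first result says that, in $I_\varepsilon$, the operator $B$ behaves like the Dirac operator of the parallel hypersurface at distance $\frac1{2m}+\frac1{2M}$.

\begin{theorem}\label{main1}
For every $\varepsilon>0$ there are $C,\tau_0>0$ such that, for $\tau\ge\tau_0$, the spectrum of $B$ in $I_\varepsilon$ is discrete and does not contain $\lambda_*$, and
\begin{equation}\label{est1}
\big|\lambda_j(B)-\lambda_j(D_{x+y})\big|\le C\,\frac{\ell_j}{\tau^2}
\end{equation}
for all $j$ with $\lambda_j(B)\in I_\varepsilon$. These indices satisfy $\ell_j\le C\tau$, and they include all $j$ with $|\lambda_j(D_{x+y})|\le\tau-C/\tau$.
\end{theorem}

Fixing $j$ and squaring, one recovers \cite[Theorems 1.1 and 1.3]{Fla}, with the rate $\mathcal O(\tau^{-1})$. For eigenvalues of $A_m$ of size comparable to $|m|$ the error in \eqref{est1} is $\mathcal O(|m|^{-1})$, whereas the estimate of \cite{ALTR} in $\RR^3$ gives $\mathcal O(|m|^{1/2})$.

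The approximation can be continued to any order in the same range.

\begin{theorem}\label{main2}
For $k\ge1$ there is a homogeneous polynomial $L_k(x,y)=L_k(y,x)$ of degree $k$, whose coefficients are formally self-adjoint differential operators on $S$ of order at most $(2k+1)/3$, such that the following holds. Let
\[
\Pi:=\mathbf 1_{[-\tau^{3/2},\tau^{3/2}]}(D),\qquad L^{(N)}:=D+\Pi(L_1+\dots+L_N)\Pi .
\]
For every $\varepsilon>0$ and $N\ge0$ there are $C,\tau_0>0$ such that, for $\tau\ge\tau_0$ and all $j$ with $\lambda_j(B)\in I_\varepsilon$,
\begin{equation}\label{est2}
\big|\lambda_j(B)-\lambda_j(L^{(N)})\big|\le C\,\frac{\ell_j^{\,1+\lfloor 2N/3\rfloor}}{\tau^{N+1}}=\mathcal O(\tau^{-N/3}).
\end{equation}
The $L_k$ are obtained from the Taylor series of $D_t$ by an explicit recursion, and
\begin{equation}\label{L12}
L_1=(x+y)\dot D,\qquad L_2=(x^2+xy+y^2)\ddot D .
\end{equation}
\end{theorem}

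Both theorems come from a splitting of $B$ which also describes what happens across the ends of the gap. The edge eigenvalues persist far beyond them, and a second family, governed by the Dirichlet problem, appears.

\begin{theorem}\label{main3}
Let $1<\alpha<\frac32$, $p\ge2$ and $N(1-\frac{2\alpha}3)>p+\alpha$. Let $F$ be the spectral subspace of $L^{(N)}$ for $[-\tau^\alpha,\tau^\alpha]$. For large $\tau$ there is a self-adjoint operator $\mathcal R$ of finite rank, with $\|\mathcal R\|\le\tau^{-p}$, such that $B-\mathcal R$ is unitarily equivalent to $L^{(N)}_{|F}\oplus\Bb$, where $\Bb$ is self-adjoint and
\[
\Lambda_q\big((\Bb)^2\big)-\Theta_q\underset{\tau\to\infty}{\longrightarrow}0\qquad\text{for every }q\ge1 .
\]
\end{theorem}

We state three consequences. Here $W:=-\nabla\nn$ is the Weingarten operator, and $\omega_{n-1}$ is the volume of the unit ball of $\RR^{n-1}$. The map $J$, defined in \eqref{defJ}, extends a spinor on $\partial\cK$ with a normalized exponential profile.

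\begin{cor}\label{cor}
\textup{(a)} Let $\lambda$ be an eigenvalue of $D$ of multiplicity $r$, and let $\kappa_1,\dots,\kappa_r$ be the eigenvalues of the Hermitian form
\[
\ker(D-\lambda)\ni\xi\longmapsto\int_{\partial\cK}\Re\sum_{a=1}^{n-1}\big\langle We_a\cdot\nabla^{\partial\cK}_{e_a}\xi,\xi\big\rangle .
\]
The $r$ eigenvalues of $B$ which tend to $\lambda$ are $\lambda+\big(\frac1{2m}+\frac1{2M}\big)\kappa_i+\mathcal O(\tau^{-2})$. Moreover, each $\lambda_j(A_m)$ has a complete asymptotic expansion in powers of $1/m$ as $m\to-\infty$.

\textup{(b)} As $m\to-\infty$, the number of eigenvalues of $A_m$ in $[-|m|,|m|]$ is
\[
\frac{2^{\lfloor (n-1)/2\rfloor}\,\omega_{n-1}}{(2\pi)^{n-1}}\operatorname{vol}(\partial\cK)\,|m|^{n-1}+\mathcal O(|m|^{n-2}).
\]

\textup{(c)} For every non-real $z$ there are $c,C>0$ such that, for large $\tau$,
\[
c\,\tau^{-1}\le\big\|(B-z)^{-1}-J(D-z)^{-1}J^*\big\|\le C\tau^{-1}.
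\]
\end{cor}

\begin{rem}
Theorem~\ref{main1} is optimal in two ways. For the Euclidean ball the error in \eqref{est1} is attained, and the estimate becomes false if $\Theta_1-\varepsilon$ is replaced by $\Theta_1+\varepsilon$ (see Remarks~\ref{sharp1} and~\ref{sharp2}).
\end{rem}

\subsection*{Organization of the paper}
The proofs in \cite{ALTR,MOP,Fla} bracket the quadratic form of $B^2$. We construct instead an almost invariant subspace for $B$ itself. This general strategy comes from adiabatic perturbation theory \cite{NS,Teu}. The leading transverse profile is the zero mode of Jackiw and Rebbi \cite{JR}, used for product collars in \cite{FFM}. A boundary layer expansion for fixed $m$ in $\RR^3$ is carried out in \cite{Dum}. Two further ingredients make our results uniform: the bound $(2k+1)/3$ on the order of $L_k$, and a Hardy inequality which allows one to go up to $\Theta_1$.

Section~\ref{S2} collects conventions and two perturbation lemmas. In Section~\ref{S3} we write $B$ near $\partial\cK$ as a $2\times2$ matrix built from $D_t$. The Hardy inequalities are proved in Section~\ref{S4}, and the operators $L_k$ are constructed in Section~\ref{S5}. Theorem~\ref{main3} is proved in Section~\ref{S6}, and the other statements are deduced from it in Section~\ref{S7}.

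\section{Notations and preliminaries}\label{S2}

The letters $c,C$ denote positive constants which depend neither on the masses nor on the label $j$. The words ``for large $\tau$'' impose nothing on the ratio $m/M$. On sections of $S$ we use the Sobolev norms $\|\xi\|_s:=\|(1+D^2)^{s/2}\xi\|$. For $l\ge0$ and $\tau\ge1$ one has
\begin{equation}\label{cut}
\|\Pi\xi\|_{s+l}\le C\tau^{3l/2}\|\xi\|_s,\qquad\|(1-\Pi)\xi\|_s\le\tau^{-3l/2}\|\xi\|_{s+l}.
\end{equation}

\subsection{The operator away from the boundary}
The operators $A_m$ and $B_{m,M}$ are self-adjoint, and for $M<\infty$ the smooth compactly supported sections form a core \cite[Sections 3 and 4]{Fla}. The involution $\beta$ is Hermitian and parallel, and it anticommutes with vectors tangent to $\cN$, hence with $\cD$. Therefore, if $\Psi\in\dom B$ vanishes near $\partial\cK$, it belongs to the form domain of $\Delta_-\oplus\Delta_+$ and
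\begin{equation}\label{far}
\|B\Psi\|^2=\|\cD\Psi\|^2+\|w\Psi\|^2 .
\end{equation}
The definition of $\Theta_q$ gives
\begin{equation}\label{Theta}
\tau^2\le\Theta_q\le\tau^2+C_q,\qquad C_q:=\max\big(\Lambda_q(\Delta_-),\Lambda_q(\Delta_+)\big).
\end{equation}
The operator $\Delta_-$ has compact resolvent. An element of its kernel, extended by zero, solves $\cD\Psi=0$ on the connected manifold $\cN$ and vanishes on the non-empty open set $\cK^c$. It is thus zero by unique continuation \cite[Chapter 8]{BW}. This proves that $\Lambda_1(\Delta_-)>0$.

\subsection{Perturbation of signed eigenvalues}

\begin{lemma}\label{bounded}
Let $T,T'$ be self-adjoint with $\|T-T'\|\le\eta$, and let $r>|\lambda_*|$. Assume that $T$ has no spectrum in $[\lambda_*-2\eta,\lambda_*+2\eta]$ and only discrete spectrum in $[-r-3\eta,r+3\eta]$. Then $\lambda_*\notin\sigma(T')$ and the spectrum of $T'$ in $[-r-\eta,r+\eta]$ is discrete. If one of $\lambda_j(T)$, $\lambda_j(T')$ exists and lies in $[-r,r]$, then both exist and $|\lambda_j(T)-\lambda_j(T')|\le\eta$.
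\end{lemma}

\begin{proof}
For $u\in\ran\mathbf 1_{[a,b]}(T)$ one has $\|(T'-\frac{a+b}2)u\|\le(\frac{b-a}2+\eta)\|u\|$. Hence
\[
\rank\mathbf 1_{[a,b]}(T)\le\rank\mathbf 1_{[a-\eta,b+\eta]}(T'),
\]
and likewise with $T$ and $T'$ exchanged. This gives the discreteness, and shows that $T'$ has no spectrum within $\eta$ of $\lambda_*$. The last claim follows by taking $a=\lambda_*+\eta$ if $j\ge1$, and $b=\lambda_*-\eta$ if $j\le0$.
\end{proof}

We call a mass-dependent symmetric operator $T$ with domain $H^1(S)$ \emph{admissible} if $\|(T-D)\xi\|_s\le C_s\tau^{-1}\|\xi\|_{s+1}$ for every integer $s\ge0$.

\begin{lemma}\label{adm}
Let $T,T'$ be admissible and let $s_0\ge1$ be an integer. For large $\tau$, the operator $T$ is self-adjoint with compact resolvent, $\operatorname{dist}(\lambda_*,\sigma(T))\ge c$, and:
\begin{itemize}
\item[(a)] $\|\xi\|_s\le Cr^s\|\xi\|$ for $r\ge1$, $\xi\in\ran\mathbf 1_{[-r,r]}(T)$ and $s=0,\dots,s_0$;
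\item[(b)] $|\lambda_j(T)-\lambda_j(D)|\le C\ell_j/\tau$ for all $j$;
\item[(c)] if $\|(T-T')\xi\|\le\sum_{s=0}^{s_0}a_s\|\xi\|_s$ on $H^{s_0}(S)$, with $a_s\ge0$, then $|\lambda_j(T)-\lambda_j(T')|\le C\sum_sa_s\ell_j^s$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
The map $D-\lambda_*:H^{s+1}\to H^s$ is an isomorphism. By a Neumann series, so is $T-\lambda_*$ for $s\le s_0$ and large $\tau$, with uniformly bounded inverse. This gives the first assertions. It also gives (a), on writing $\xi=(T-\lambda_*)^{-s}(T-\lambda_*)^s\xi$.

The operators $T_\theta:=T+\theta(T'-T)$, $0\le\theta\le1$, are uniformly admissible, and they form a self-adjoint holomorphic family of type (A) with compact resolvent. By \cite[VII, Theorem 3.9]{Kat}, their eigenvalues and normalized eigenvectors can be arranged in analytic branches $\mu(\theta)$, $\xi(\theta)$, and then $\mu'=\langle(T'-T)\xi,\xi\rangle$. By (a),
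\[
|\mu'|\le C\tau^{-1}(1+|\mu|),\qquad\text{and in case (c)}\qquad|\mu'|\le C\sum_sa_s(1+|\mu|)^s .
\]
No branch meets $\lambda_*$, and by the first bound only finitely many branches meet a given bounded interval. So $\lambda_j(T_\theta)$ is continuous and piecewise analytic, and it obeys the same bounds. Gronwall's lemma, with $T'=D$, gives (b). Applied to $T_\theta$, (b) gives $1+|\lambda_j(T_\theta)|\le C\ell_j$, and (c) follows by integrating the second bound.
\end{proof}

\section{The operators in tubular coordinates}\label{S3}

\subsection{A normal form}
Fix $\delta>0$ such that the normal exponential map is a diffeomorphism from $\partial\cK\times(-2\delta,2\delta)$ onto its image. We call the region $|t|<\delta$ the collar, and we extend $\nn$ as $\partial_t$. The volume element is $\phi\,v_{\partial\cK}\dd t$, where $\partial_t\log\phi=\operatorname{div}\nn$.

The endomorphism $\Gamma:=\beta\,\nn\cdot$ is a Hermitian involution, parallel along the normal geodesics. It anticommutes with $\beta$ and commutes with vectors tangent to $\partial\cK_t$. Thus $E=E^+\oplus\beta E^+$, where $E^+:=\ker(\Gamma-1)$. Over $\partial\cK_t$, the bundle $E^+$ is a Clifford module of rank $2^{\lfloor(n-1)/2\rfloor}$, so it is irreducible. By the spinorial Gauss formula \cite[Section 3]{BGM},
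\[
\nabla'_X:=\nabla_X+\tfrac12(\nabla_X\nn)\cdot\nn\cdot{},\qquad X\in T\partial\cK_t,
\]
is the spin connection of the spin structure induced on $\partial\cK_t$. It commutes with $\beta$ and with $\nn\cdot$. We take $E^+_{|\partial\cK_t}$ as the spinor bundle of $\partial\cK_t$, and we set $S:=E^+_{|\partial\cK}$. For even $n$ this selects one of the two irreducible modules. The other one gives the opposite Dirac operator, which has the same square.

The Dirac operator of $\partial\cK_t$ is then the restriction to $E^+$ of
\[
\mathcal T_t:=\sum_{a=1}^{n-1}e_a\cdot\nabla'_{e_a}=\sum_{a=1}^{n-1}e_a\cdot\nabla_{e_a}-\tfrac12(\operatorname{div}\nn)\,\nn\cdot{},
\]
and $\mathcal T_t$ anticommutes with $\beta$. Let $\mathcal P_t$ be the parallel transport from $\partial\cK$ to $\partial\cK_t$ along the normal geodesics. We put $D_t:=\phi^{1/2}\mathcal P_t^{-1}\mathcal T_t\mathcal P_t\phi^{-1/2}$ on $S$. This is a smooth family of first-order elliptic self-adjoint operators in $L^2(S)$, unitarily equivalent to the Dirac operators of the $\partial\cK_t$.

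In the collar we write $\Psi=\phi^{-1/2}\mathcal P_t(u+\beta v)$. This identifies $\Psi$ unitarily with a pair $(u,v)$ of $L^2(S)$-valued functions of $t$. We have $\cD=\nn\cdot(\nabla_\nn+\frac12\operatorname{div}\nn)+\mathcal T_t$. Since $\nn\cdot{}=\beta\Gamma$, we also have $\nn\cdot(u+\beta v)=-v+\beta u$. Hence
\begin{equation}\label{normal}
B=\begin{pmatrix}D_t&-\partial_t+w\\ \partial_t+w&-D_t\end{pmatrix},\qquad w(t)=\begin{cases}m,&t<0,\\M,&t>0.\end{cases}
\end{equation}
If $M=\infty$, only $t<0$ occurs and the boundary condition reads $v(0)=0$. Accordingly, the variable $t$ runs over $\RR_M$, where $\RR_M:=\RR$ for $M<\infty$ and $\RR_\infty:=(-\infty,0)$.

The $L^2(\RR_M)$-normalized solution of $(\partial_t+w)f=0$, and the associated extension map, are
\begin{equation}\label{defJ}
f(t):=(y-x)^{-1/2}e^{-w(t)t},\qquad J\xi:=\mathbf 1_{|t|<\delta}\,(f\xi,0).
\end{equation}
As $y-x\ge\frac1{2\tau}$, we have
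\begin{equation}\label{fbound}
f(t)^2\le2\tau e^{-2\tau|t|}.
\end{equation}

\subsection{The quadratic form in the collar}

\begin{lemma}\label{square}
If $\Psi=(u,v)\in\dom B$ has compact support in the collar, then
\[
\|B\Psi\|^2\ge\|(\partial_t+w)u\|^2+\|(-\partial_t+w)v\|^2+c\|J^*\Psi\|_1^2-C\|\Psi\|^2 .
\]
\end{lemma}

\begin{proof}
By density we may assume that $\Psi$ is smooth. Expand $\|B\Psi\|^2$ using \eqref{normal}. Besides the first two terms of the statement, one gets $\int(\|D_tu\|^2+\|D_tv\|^2)\dd t$ and the mixed terms
\[
2\Re\int\big(\langle D_tu,-\partial_tv+wv\rangle-\langle\partial_tu+wu,D_tv\rangle\big)\dd t=2\Re\int\langle\dot D_tu,v\rangle\dd t .
\]
Here the terms with $w$ cancel because $D_t$ is symmetric, and $\partial_t\langle D_tu,v\rangle$ integrates to zero (for $M=\infty$, because $v(0)=0$). Uniformly in $|t|\le\delta$ we have $\|D_tu\|^2\ge2c\|u\|_1^2-C\|u\|^2$ and $2|\langle\dot D_tu,v\rangle|\le c\|u\|_1^2+C\|v\|^2$. Finally $J^*\Psi=\int fu\dd t$, so $\|J^*\Psi\|_1^2\le\int\|u\|_1^2\dd t$.
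\end{proof}

\section{Analysis of the transverse operators}\label{S4}

We use the classical Hardy inequality $\int_I|g|^2/(4t^2)\le\int_I|g'|^2$, valid on any interval $I$ with $0\in\overline I$ when $g(0)=0$. Set
\[
\rho(t):=\frac1{4t^2+\tau^{-2}} .
\]

\begin{lemma}\label{hardy}
Let $g\in H^1(\RR_M)$ take values in a Hilbert space. Then
\begin{equation}\label{H1}
\|(\partial_t+w)g\|^2\ge\tau^2\|g\|^2+\frac12\int\rho|g|^2-2\tau^2\Big|\int fg\Big|^2 .
\end{equation}
If $M<\infty$, or if $M=\infty$ and $g(0)=0$, then
\begin{equation}\label{H2}
\|(-\partial_t+w)g\|^2\ge\tau^2\|g\|^2+\frac12\int\rho|g|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Assume first that $\int fg=0$, and let $g_0:=g-e^{-wt}g(0)$. Then $g_0(0)=0$ and $(\partial_t+w)g_0=(\partial_t+w)g$. By orthogonality, $\|g_0\|^2=\|g\|^2+\|g-g_0\|^2$. Integrating by parts on each half-line, we obtain
\begin{align*}
\|(\partial_t+w)g\|^2=\|g_0'\|^2+\|wg_0\|^2&\ge\tau^2\|g\|^2+\int\Big(\frac{|g_0|^2}{4t^2}+\tau^2|g-g_0|^2\Big)\\
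&\ge\tau^2\|g\|^2+\int\rho|g|^2,
\end{align*}
the last step being the Cauchy--Schwarz inequality. In general, apply this to $g^\perp:=g-fb$ with $b:=\int fg$. We have $\|g^\perp\|^2=\|g\|^2-|b|^2$. Since $\rho\le\tau^2$, we also have $\int\rho|g^\perp|^2\ge\frac12\int\rho|g|^2-\tau^2|b|^2$. This proves \eqref{H1}.

For \eqref{H2} with $M<\infty$, integration by parts gives
\[
\|(-\partial_t+w)g\|^2=\|g'\|^2+\|wg\|^2+(M-m)|g(0)|^2 .
\]
Since $\int_\RR\rho=\pi\tau/2\le M-m$, we have
\[
\frac12\int\rho|g|^2\le\int\rho|g-g(0)|^2+|g(0)|^2\int\rho\le\|g'\|^2+(M-m)|g(0)|^2 .
\]
For $M=\infty$ the same argument applies without the terms containing $g(0)$.
\end{proof}

Write $\mathfrak h[\Psi]:=\int_{|t|<\delta}\rho|\Psi|^2$. Lemmas~\ref{square} and~\ref{hardy} provide constants $c_0,C_0>0$ such that every $\Psi\in\dom B$ with compact support in the collar satisfies
\begin{equation}\label{near}
\|B\Psi\|^2\ge(\tau^2-C_0)\|\Psi\|^2+\tfrac12\mathfrak h[\Psi]+c_0\|J^*\Psi\|_1^2-2\tau^2\|J^*\Psi\|^2 .
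\end{equation}

\section{Construction of the effective operators}\label{S5}

We look for spinors of the form $f\,(U\xi,hZ\xi)$, where $h:=\frac1{2w}$ equals $x$ for $t<0$ and $y$ for $t>0$. By \eqref{normal}, for $t\ne0$,
\begin{equation}\label{conj}
B\big(fU\xi,\ fhZ\xi\big)=f\,\big(D_tU\xi+(1-h\partial_t)Z\xi,\ \partial_tU\xi-hD_tZ\xi\big).
\end{equation}

\subsection{Formal series}
In this section $t,h,x,y$ are independent commuting variables. We consider formal power series in them whose coefficients are differential operators on $S$. For such a series $X$, we denote by $X_k$ its part of total degree $k$, by $X^{\le N}$ the sum of the parts of degree at most $N$, and by $X^*$ the coefficientwise formal adjoint. Let $\bD$ be the Taylor series of $D_t$. In view of \eqref{conj}, we define on columns $(U,hZ)$
\[
\mathbf B(U,hZ):=\big(\bD U+(1-h\partial_t)Z,\ \partial_tU-h\bD Z\big).
\]
We need the operations
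\[
\mathsf TX:=\sum_{l\ge0}(h\partial_t)^lX,\qquad\mathsf IX:=h\int_0^tX\dd t,\qquad\jump X:=X_{|t=0,h=y}-X_{|t=0,h=x},
\]
and the mean $\mathsf E$, which is linear over series in $x,y$ and is given by
\[
\mathsf E[t^kh^l]:=k!\,\frac{y^{k+l+1}-x^{k+l+1}}{y-x}.
\]
The maps $\mathsf T=(1-h\partial_t)^{-1}$ and $\mathsf E$ preserve the degree, while $\mathsf I$ raises it by $2$. On monomials one checks that
\begin{equation}\label{mean}
(y-x)\,\mathsf E[X]=\jump{h\mathsf TX}.
\end{equation}
One also checks that $\mathsf E[X]=\int_{\RR_M}f^2X\dd t$ when $X$ is a polynomial and $h,x,y$ are given their actual values. Finally we set
\begin{align*}
\mathcal G&:=\{X:\ \ord X_k\le 2k/3\text{ for all }k\},\\
\mathcal F&:=\{X:\ X_0=0,\ \ord X_k\le(2k+1)/3\text{ for all }k\}.
\end{align*}
Then $\mathcal G$ is an algebra and $\mathcal F$ is a bimodule over $\mathcal G$. Both are stable under $\mathsf T$, $\mathsf E$ and adjoints, and $\bD-D\in\mathcal F$.

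\subsection{The intertwining relation}

\begin{prop}\label{formal}
There are a series $L=L^*$, depending only on $x,y$ and symmetric in these variables, and a column $\Omega$ whose second entry is divisible by $h$, such that
\[
\mathbf B\Omega=\Omega L,\qquad\jump\Omega=0,\qquad\mathsf E[\Omega^*\Omega]=1 .
\]
Moreover $L-D\in\mathcal F$, the entries of $\Omega$ belong to $\mathcal G$, $\Omega_0=(1,0)$, $\Omega_1=0$, and $L_1,L_2$ are given by \eqref{L12}.
\end{prop}

\begin{proof}
\emph{Step 1: the recursion.} Define $Q,K,Z$ by
\begin{equation}\label{rec}
\begin{gathered}
Q=\mathsf I(\bD Z+ZK)\,K-\bD\,\mathsf I(\bD Z+ZK),\\
K=\mathsf E[\bD-Q],\qquad Z=\mathsf T(K-\bD+Q).
\end{gathered}
\end{equation}
Since $Q_k$ involves only the $K_i$ and $Z_i$ with $i\le k-2$, these equations have a unique solution. It is symmetric in $x,y$, and $K$ does not depend on $t,h$. One finds $K_0=D$ and $Z_0=0$. Hence $Q_k=0$ and $K_k=\mathsf E[\bD_k]$ for $k\le2$, so $K_1$ and $K_2$ are the expressions in \eqref{L12}.

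Put $U:=1+\mathsf I(\bD Z+ZK)$ and $\widetilde\Omega:=(U,hZ)$. Then
\[
(1-h\partial_t)Z=K-\bD+Q=UK-\bD U,\qquad\partial_tU=h\bD Z+hZK,
\]
which means that $\mathbf B\widetilde\Omega=\widetilde\Omega K$. We have $U_{|t=0}=1$, and $\jump{hZ}=(y-x)\mathsf E[K-\bD+Q]=0$ by \eqref{mean}. Thus $\jump{\widetilde\Omega}=0$. Note also that $U_1=U_2=0$ and that $hZ$ has no term of degree less than $2$.

\emph{Step 2: the orders.} We show by induction on $k\ge1$ that $K_k$ and $Z_k$ have order at most $(2k+1)/3$. It is enough to prove this bound for $Q_k$. Each term of $Q_k$ contains one factor $Z_l$ with $l\ge1$, and two factors from $\bD$ or $K$, of degrees $i$ and $i'$, with $i+i'+l=k-2$.

A factor of degree $i\ge1$ has order at most $(2i+1)/3$. The factor $D$, of degree $0$, exceeds this bound by $2/3$. So if $(i,i')\ne(0,0)$, the order of the term is at most
\[
\frac{2(k-2)+3}3+\frac23=\frac{2k+1}3 .
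\]
The terms with $i=i'=0$ add up to
\[
\mathsf I(DZ_{k-2}+Z_{k-2}D)D-D\,\mathsf I(DZ_{k-2}+Z_{k-2}D)=\mathsf I\,[Z_{k-2},D^2].
\]
Since $D^2$ has scalar principal symbol, this commutator has order at most $\ord Z_{k-2}+1\le2k/3$. This closes the induction, so $K-D\in\mathcal F$ and $Z\in\mathcal F$.

It follows that $hZ\in\mathcal G$. The same count gives $\ord U_k\le\frac{2(k-2)+2}3+\frac23=\frac{2k}3$ for $k\ge3$, so $U\in\mathcal G$.

\emph{Step 3: symmetrization.} Let $G:=\mathsf E[\widetilde\Omega^*\widetilde\Omega]$. Then $G=G^*\in\mathcal G$, $G_0=1$ and $G_1=G_2=0$. We compute
\begin{align*}
\widetilde\Omega^*\widetilde\Omega K=\widetilde\Omega^*\mathbf B\widetilde\Omega={}&U^*\bD U-h^2Z^*\bD Z+h\big((\partial_tU)^*Z+Z^*\partial_tU\big)\\
&+(1-h\partial_t)(U^*Z).
\end{align*}
The first line of the right-hand side is formally self-adjoint. The second has mean zero by \eqref{mean}, because $\jump{hU^*Z}=\jump{hZ}=0$. Therefore $GK=K^*G$.

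Define $G^{\pm1/2}\in\mathcal G$ by the binomial series in $G-1$, and set
\[
L:=G^{1/2}KG^{-1/2},\qquad\Omega:=\widetilde\Omega\,G^{-1/2}.
\]
Then $L=G^{-1/2}(GK)G^{-1/2}$ is formally self-adjoint. As $G$ depends only on $x,y$, symmetrically, and equals $1$ up to degree $2$, all the claims follow except $L-D\in\mathcal F$.

For this last one, let $b:=K-D\in\mathcal F$. The identity $GK=K^*G$ reads $[G,D]=b^*G-Gb$, so $[G,D]\in\mathcal F$. By the Leibniz rule, applied to the powers of $G-1$, we get $[G^{1/2},D]\in\mathcal F$. Hence $L-D=[G^{1/2},D]G^{-1/2}+G^{1/2}bG^{-1/2}\in\mathcal F$.
\end{proof}

The operators $L_k$ of Theorem~\ref{main2} are the homogeneous parts of $L$. For $k\ge1$ their order is at most $d_k:=\lfloor(2k+1)/3\rfloor$. Since $\frac32(d_k-1)\le k-1$, \eqref{cut} gives
\[
\|\Pi L_k\Pi\xi\|_s\le C\tau^{-k}\|\Pi\xi\|_{s+d_k}\le C\tau^{-1}\|\xi\|_{s+1}.
\]
Thus every $L^{(N)}$ is admissible. So is $D_{x+y}$, because $|x+y|\le\frac1{2\tau}$.

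\section{Separation of the edge and the bulk}\label{S6}

In this section we prove Theorem~\ref{main3}. We fix $\alpha,p,N$ as in its statement, and we put $\gamma:=1-2\alpha/3>0$ and $L_F:=L^{(N)}_{|F}$. The operator $L^{(N)}$ commutes with $\Pi$ and coincides with $D$ on $\ker\Pi$. Hence $F\subset\ran\Pi$, and $F$ is a finite-dimensional space of smooth sections. By Lemma~\ref{adm}, for each fixed integer $s\ge0$ and large $\tau$,
\begin{equation}\label{sob}
\|\xi\|_s\le C\tau^{\alpha s}\|\xi\|,\qquad\xi\in F .
\end{equation}

\subsection{An almost invariant subspace}
Fix $\chi\in C_c^\infty(-\delta,\delta)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. We give $h,x,y$ their actual values and define, for smooth $\xi$,
\[
\cJ\xi:=\chi f\,\Omega^{\le N}\xi .
\]
The relation $\jump\Omega=0$ holds in each degree. For $M<\infty$ it says that $\cJ\xi$ is continuous at $t=0$. For $M=\infty$ we have $y=0$, and it says that the second entry of $\cJ\xi$ vanishes at $t=0$. In both cases $\cJ\xi\in\dom B$.

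\begin{lemma}\label{quasi}
For large $\tau$ and all $\xi\in F$,
\begin{gather}
\|B\cJ\xi-\cJ L_F\xi\|\le C\tau^{\alpha-\gamma N}\|\xi\|,\label{q1}\\
\big|\|\cJ\xi\|^2-\|\xi\|^2\big|\le C\tau^{-\gamma N}\|\xi\|^2,\label{q2}\\
\|e^{\tau|t|/2}(\cJ-J)\xi\|\le C\tau^{-3/2}\|\xi\|_1\le C\tau^{\alpha-3/2}\|\xi\| .\label{q3}
\end{gather}
\end{lemma}

\begin{proof}
Let $X$ be homogeneous of degree $k$ and of order at most $d$. By \eqref{fbound} and $|h|,|x|,|y|\le\frac1{2\tau}$,
\begin{equation}\label{basic}
\|e^{\tau|t|/2}fX\xi\|\le C\tau^{-k}\|\xi\|_d .
\end{equation}
By \eqref{sob}, this is at most $C\tau^{-\gamma k}\|\xi\|$ if the order is at most $2k/3$, and at most $C\tau^{\alpha-\gamma k}\|\xi\|$ if the order is at most $1+2k/3$. Because of the weight in \eqref{basic}, all the terms below which contain $\chi'$ or $1-\chi$ are exponentially small in $\tau$.

To prove \eqref{q1}, compute $B\cJ\xi$ by \eqref{conj} and replace $D_t$ by $\bD^{\le N}$. Since $\|(D_t-\bD^{\le N})\eta\|\le C|t|^{N+1}\|\eta\|_1$, this costs at most $C\tau^{\alpha-N-1}\|\xi\|$. Up to these errors, $B\cJ\xi-\cJ L^{\le N}\xi$ equals $\chi fX\xi$ for a fixed polynomial $X$. In degrees $k<N$, it agrees with $\mathbf B\Omega-\Omega L=0$. In degrees $k\ge N$, it only contains products of parts of $\Omega$ with parts of $\bD$ or $L$, so $\ord X_k\le1+2k/3$. Therefore $\|B\cJ\xi-\cJ L^{\le N}\xi\|\le C\tau^{\alpha-\gamma N}\|\xi\|$.

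Next, $(L^{\le N}-L_F)\xi=(1-\Pi)(L_1+\dots+L_N)\xi$, because $\xi\in\ran\Pi$. We have $\|\cJ\eta\|\le C\|\eta\|_N$ for all smooth $\eta$. So \eqref{cut} and \eqref{sob} give, for any integer $l\ge0$,
\[
\|\cJ(L^{\le N}-L_F)\xi\|\le C\tau^{-3l/2}\|\xi\|_{2N+l}\le C\tau^{2\alpha N-(3/2-\alpha)l}\|\xi\| .
\]
Taking $l$ large proves \eqref{q1}.

Up to an exponentially small error, $\|\cJ\xi\|^2=\langle\mathsf E[(\Omega^{\le N})^*\Omega^{\le N}]\xi,\xi\rangle$. The polynomial $\mathsf E[(\Omega^{\le N})^*\Omega^{\le N}]-1$ lies in $\mathcal G$ and has no term of degree at most $N$. This gives \eqref{q2}.

Finally $\Omega_0=(1,0)$ and $\Omega_1=0$, while for $k\ge2$ we have $\tau^{-k}\|\xi\|_{2k/3}\le C\tau^{-3/2}\|\xi\|_1$ by \eqref{cut}. Together with \eqref{basic}, this gives \eqref{q3}.
\end{proof}

From now on $\cJ$ is restricted to $F$. By \eqref{q2}, $\cV:=\cJ(\cJ^*\cJ)^{-1/2}$ is an isometry from $F$ into $\dom B$, and $(\cJ^*\cJ)^{-1/2}=1+\mathcal O(\tau^{-\gamma N})$. Since $\|L_F\|\le\tau^\alpha$, the operator
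\[
\mathcal E:=B\cV-\cV L_F=(B\cJ-\cJ L_F)(\cJ^*\cJ)^{-1/2}+\cJ\big[L_F,(\cJ^*\cJ)^{-1/2}\big]
\]
has norm $\mathcal O(\tau^{\alpha-\gamma N})=o(\tau^{-p})$. Let
\[
P^\perp:=1-\cV\cV^*,\qquad\mathcal R:=\mathcal E\cV^*+\cV\mathcal E^*P^\perp .
\]
The operator $\mathcal R$ has finite rank and norm at most $\tau^{-p}$ for large $\tau$. It is self-adjoint, because $\cV^*\mathcal E=\cV^*B\cV-L_F$ is Hermitian. Moreover $(B-\mathcal R)\cV=\cV L_F$. Thus $\ran\cV=\cJ F$ reduces $B-\mathcal R$, and
\begin{equation}\label{split}
B-\mathcal R=\cV L_F\cV^*\oplus\Bb,
\end{equation}
where $\Bb$ is self-adjoint in $(\cJ F)^\perp$ with domain $\dom B\cap(\cJ F)^\perp$. It remains to estimate $\Lambda_q((\Bb)^2)$. We fix $q\ge1$ and $\varepsilon\in(0,1)$, and the constants below may depend on them.

\subsection{Upper bound}
For $0\le i\le q$, choose $i$-dimensional spaces $X_i^-$ and $X_i^+$ of smooth sections, compactly supported in the interior of $\cK$ and in $\cK^c$ respectively, on which $\|\cD\Psi\|^2\le(\Lambda_i(\Delta_\pm)+\varepsilon)\|\Psi\|^2$ (there is no condition for $i=0$). These spaces do not depend on the masses.

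The Min-Max values of a direct sum are obtained by merging those of the summands. So by \eqref{far}, for all masses there is an $i$ (equal to $q$ if $M=\infty$) such that $\|B\Psi\|^2\le(\Theta_q+\varepsilon)\|\Psi\|^2$ on $X_i^-\oplus X_{q-i}^+$. These sections are supported at a fixed positive distance from $\partial\cK$. By \eqref{fbound} and \eqref{q3}, they satisfy $\|\cV^*\Psi\|\le Ce^{-c\tau}\|\Psi\|$. Also $\|\Bb P^\perp\Psi\|\le\|B\Psi\|+\tau^{-2}\|\Psi\|$. Using $P^\perp(X_i^-\oplus X_{q-i}^+)$ as a test space, together with \eqref{Theta}, we get
\begin{equation}\label{up}
\Lambda_q\big((\Bb)^2\big)\le\Theta_q+\varepsilon+C\tau^{-1}.
\end{equation}

\subsection{Lower bound}
We first bound the form of $B^2$ from below, up to a term involving only the component along the profile $f$.

\begin{prop}\label{coercive}
There are $c>0$ and $\chi_1\in C_c^\infty(-\delta,\delta)$, equal to $1$ near $0$, with the following property. For large $\tau$, all $\Psi$ in some subspace of $\dom B$ of codimension at most $q-1$ satisfy
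\[
\|B\Psi\|^2\ge(\Theta_q-\varepsilon)\|\Psi\|^2+c\,\mathfrak h[\Psi]+c\|\zeta\|_1^2-2\tau^2\|\zeta\|^2,\qquad\zeta:=J^*(\chi_1\Psi).
\]
\end{prop}

\begin{proof}
Let $Y$ be the spectral subspace of $(\Delta_-+m^2)\oplus(\Delta_++M^2)$ for $(-\infty,\Theta_q)$. It has dimension at most $q-1$. Suppose that $\Psi_2\in\dom B$ vanishes near $\partial\cK$ and is orthogonal to $Y$. By \eqref{far}, $\|B\Psi_2\|^2$ is at least $\Theta_q\|\Psi_2\|^2$, and also at least $\|\cD\Psi_2\|^2+\tau^2\|\Psi_2\|^2$. We combine these bounds with weights $1-\theta$ and $\theta:=\varepsilon/(C_q+1)$. By \eqref{Theta},
\[
\|B\Psi_2\|^2\ge(\Theta_q-\varepsilon)\|\Psi_2\|^2+\theta\big(\|\cD\Psi_2\|^2+\|\Psi_2\|^2\big).
\]
By the interior elliptic estimate, the last bracket controls the squared $H^1$-norm of $\Psi_2$ on the collar (if $M=\infty$, extend $\Psi_2$ by zero). By Hardy's inequality it therefore controls $\mathfrak h[\Psi_2]$. So there is $c_1\in(0,\frac14]$, which does not depend on the support of $\Psi_2$, such that
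\begin{equation}\label{low2}
\|B\Psi_2\|^2\ge(\Theta_q-\varepsilon)\|\Psi_2\|^2+c_1\mathfrak h[\Psi_2].
\end{equation}

Next, fix $r\in(0,\delta)$ so small that $\rho\ge4(C_0+C_q)$ on $[-r,r]$ for large $\tau$. If $\Psi_1\in\dom B$ is supported in $|t|\le r$, then \eqref{near} and \eqref{Theta} give
\begin{equation}\label{low1}
\|B\Psi_1\|^2\ge\Theta_q\|\Psi_1\|^2+c_1\mathfrak h[\Psi_1]+c_0\|J^*\Psi_1\|_1^2-2\tau^2\|J^*\Psi_1\|^2 .
\end{equation}

We glue the two estimates with a logarithmic cut-off. As $\int_0^r\dd t/t=\infty$, there are $r'\in(0,r)$ and a smooth function $\vartheta(t)\in[0,\frac\pi2]$, equal to $0$ for $|t|\le r'$ and to $\frac\pi2$ for $|t|\ge r$, such that $t^2\vartheta'(t)^2\le c_1/10$. For $\tau\ge1/r'$ we have $\rho\ge1/(5t^2)$ on the support of $\vartheta'$, so $\vartheta'^2\le\frac{c_1}2\rho$. Let $\chi_1:=\cos\vartheta$ and $\chi_2:=\sin\vartheta$, extended by $0$ and $1$ outside the collar. From $B(\chi_i\Psi)=\chi_iB\Psi+\chi_i'\,\nn\cdot\Psi$ we get the IMS localization formula
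\[
\|B\Psi\|^2=\|B(\chi_1\Psi)\|^2+\|B(\chi_2\Psi)\|^2-\|\vartheta'\Psi\|^2,
\]
in which $\|\vartheta'\Psi\|^2\le\frac{c_1}2\mathfrak h[\Psi]$. The condition $\chi_2\Psi\perp Y$ defines a subspace of codimension at most $q-1$. On it we add \eqref{low1} for $\chi_1\Psi$ and \eqref{low2} for $\chi_2\Psi$, and we use $\mathfrak h[\chi_1\Psi]+\mathfrak h[\chi_2\Psi]=\mathfrak h[\Psi]$.
\end{proof}

Let now $\Psi$ belong to this subspace and be orthogonal to $\cJ F$. We show that the negative term is absorbed by the two preceding ones. Let $P_F$ be the orthogonal projection onto $F$. For $\xi\in F$, \eqref{q3} and \eqref{fbound} give
\[
|\langle\zeta,\xi\rangle|=|\langle\Psi,(\chi_1J-\cJ)\xi\rangle|\le C\tau^{\alpha-3/2}\,\|\mathbf 1_{|t|<\delta}\,e^{-\tau|t|/2}\Psi\|\,\|\xi\| .
\]
Since $\tau^2e^{-\tau|t|}\le C\rho$, this yields
\[
\tau^2\|P_F\zeta\|^2\le C\tau^{2\alpha-3}\,\mathfrak h[\Psi].
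\]
On the other hand, by the definition of $F$,
\[
\tau^2\|(1-P_F)\zeta\|^2\le\tau^{2-2\alpha}\|L^{(N)}\zeta\|^2\le C\tau^{2-2\alpha}\|\zeta\|_1^2 .
\]
Both exponents are negative, because $1<\alpha<\frac32$. Hence $\|B\Psi\|^2\ge(\Theta_q-\varepsilon)\|\Psi\|^2$ for large $\tau$. As $\|\Bb\Psi\|\ge\|B\Psi\|-\tau^{-2}\|\Psi\|$, the Min-Max principle gives
\begin{equation}\label{down}
\Lambda_q\big((\Bb)^2\big)\ge\Theta_q-\varepsilon-C\tau^{-1}.
\end{equation}
The operator $\Bb$ does not depend on $\varepsilon$. So \eqref{split}, \eqref{up} and \eqref{down} prove Theorem~\ref{main3}.

\section{The spectrum for large masses}\label{S7}

\subsection{Uniform estimates}

\begin{proof}[Proof of Theorem~\ref{main2}]
Given $\varepsilon$ and $N$, apply Theorem~\ref{main3} with $\alpha=\frac54$, $p=N+2$ and a sufficiently large order $N'>N$. Let $r:=\sqrt{\Theta_1-\varepsilon}$ and $\eta:=\tau^{-N-2}$. For large $\tau$ we have
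\[
(\Bb)^2\ge\Theta_1-\varepsilon/2>(r+3\eta)^2\qquad\text{and}\qquad r+3\eta<\tau^\alpha .
\]
Thus in $[-r-3\eta,r+3\eta]$ the operators $B-\mathcal R$ and $L^{(N')}$ have the same spectrum, with the same multiplicities and labels. By Lemma~\ref{bounded}, the spectrum of $B$ in $I_\varepsilon$ is discrete and avoids $\lambda_*$, and
\begin{equation}\label{match}
|\lambda_j(B)-\lambda_j(L^{(N')})|\le\tau^{-N-2}\quad\text{if one of these two numbers lies in }I_\varepsilon .
\end{equation}
For such $j$, Lemma~\ref{adm}(b) gives $\ell_j\le C\tau$.

Next, $\|(L^{(N')}-L^{(N)})\xi\|\le C\sum_{k=N+1}^{N'}\tau^{-k}\|\xi\|_{d_k}$. Since $d_{k+1}\le d_k+1$, Lemma~\ref{adm}(c) gives, whenever $\ell_j\le C\tau$,
\begin{equation}\label{trunc}
|\lambda_j(L^{(N')})-\lambda_j(L^{(N)})|\le C\sum_{k=N+1}^{N'}\tau^{-k}\ell_j^{d_k}\le C\tau^{-N-1}\ell_j^{d_{N+1}} .
\end{equation}
As $d_{N+1}=1+\lfloor2N/3\rfloor$, this proves \eqref{est2}.
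\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
We take $N=1$ in the previous proof and write
\[
D_{x+y}-L^{(1)}=\big(D_{x+y}-D-(x+y)\dot D\big)+(x+y)\big((1-\Pi)\dot D+\Pi\dot D(1-\Pi)\big).
\]
By Taylor's formula and \eqref{cut}, $\|(D_{x+y}-L^{(1)})\xi\|\le C\tau^{-2}\|\xi\|_1+C\tau^{-4}\|\xi\|_3$. For $\ell_j\le C\tau$, Lemma~\ref{adm}(c) and \eqref{trunc} then give
\[
|\lambda_j(D_{x+y})-\lambda_j(L^{(N')})|\le C\tau^{-2}\ell_j\le C\tau^{-1}.
\]
With \eqref{match}, this proves \eqref{est1}.

Finally, suppose that $|\lambda_j(D_{x+y})|\le\tau-C'/\tau$. Then $\ell_j\le C\tau$ by Lemma~\ref{adm}(b), so the last display applies. Since $r\ge\tau-\varepsilon/\tau$, it gives $|\lambda_j(L^{(N')})|\le r-\eta$ if $C'$ is large enough. By \eqref{match}, $\lambda_j(B)\in I_\varepsilon$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor}}
(a) Let $\iota$ be the inclusion of $F_\lambda:=\ker(D-\lambda)$ into the smooth sections of $S$. We solve $L\Phi=\Phi\mathsf M$ in formal series in $x,y$. Here $\Phi=\iota+\Phi_1+\dots$ has as coefficients linear maps from $F_\lambda$ to smooth sections, and $\mathsf M=\lambda+\mathsf M_1+\dots$ has coefficients in $\operatorname{End}F_\lambda$. In degree $k\ge1$, the equation prescribes $(D-\lambda)\Phi_k-\iota\mathsf M_k$ in terms of lower degrees. It has a unique solution with $\iota^*\Phi_k=0$, and $\mathsf M_1=(x+y)\iota^*\dot D\iota$. Replace $\Phi$ by $\Phi(\Phi^*\Phi)^{-1/2}$ and conjugate $\mathsf M$ accordingly. This does not change $\mathsf M_1$. Now $\Phi^*\Phi=1$, so $\mathsf M=\Phi^*L\Phi$ is Hermitian.

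By \eqref{cut}, $1-\Pi$ is $\mathcal O(\tau^{-\infty})$ on fixed smooth sections. Therefore
\[
L^{(N)}\Phi^{\le N}-\Phi^{\le N}\mathsf M^{\le N}=\mathcal O(\tau^{-N-1}),\qquad(\Phi^{\le N})^*\Phi^{\le N}=1+\mathcal O(\tau^{-N-1}).
\]
By Lemma~\ref{adm}(b), exactly $r$ eigenvalues of $L^{(N)}$ tend to $\lambda$, and the others stay away from it. Let $P_\lambda$ be the corresponding spectral projection. Applying the first relation to the eigenvectors of $\mathsf M^{\le N}$ gives $(1-P_\lambda)\Phi^{\le N}=\mathcal O(\tau^{-N-1})$. So, up to $\mathcal O(\tau^{-N-1})$, the map $P_\lambda\Phi^{\le N}$ is a unitary equivalence between $\mathsf M^{\le N}$ and the restriction of $L^{(N)}$ to $\ran P_\lambda$. By Theorem~\ref{main2}, the $r$ eigenvalues of $B$ near $\lambda$ are those of $\mathsf M^{\le N}(x,y)$, up to $\mathcal O(\tau^{-N-1})$.

The metrics $g_t$ of the hypersurfaces $\partial\cK_t$ satisfy $\dot g=-2g(W\cdot,\cdot)$. By the variation formula of Bourguignon and Gauduchon (\cite{BG}, see also \cite[Theorem 5.1]{BGM}), the derivative of $\mathcal P_t^{-1}\mathcal T_t\mathcal P_t$ at $t=0$ is $-\frac12\sum_{a,b}\dot g(e_a,e_b)\,e_a\cdot\nabla^{\partial\cK}_{e_b}$ plus the Clifford multiplication by a real vector field. The conjugation by $\phi^{1/2}$ adds another such multiplication. These multiplications are skew-Hermitian, so $\langle\dot D\xi,\xi\rangle$ is the form in the statement. Taking $N=1$ proves the first claim.

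For $y=0$, Rellich's theorem \cite[II, Theorem 6.1]{Kat} shows that, for small $x<0$, each ordered eigenvalue of $\mathsf M^{\le N}(x,0)$ is a convergent power series in $x$. Thus $\lambda_j(A_m)$ is a polynomial in $1/m$ up to $\mathcal O(|m|^{-N-1})$, for every $N$. This is the second claim.

\smallskip
(b) Take $\varepsilon\le\Lambda_1(\Delta_-)$, and let $\mathsf n(s)$ be the number of eigenvalues of $D$ in $[-s,s]$. By Theorem~\ref{main1} and Lemma~\ref{adm}(b), the number in question lies between $\mathsf n(|m|-C)$ and $\mathsf n(|m|+C)$. We conclude by the Weyl law with remainder for elliptic systems on closed manifolds \cite{Ivr}, which here reads
\[
\mathsf n(s)=(2\pi)^{1-n}\omega_{n-1}\rank(S)\operatorname{vol}(\partial\cK)\,s^{n-1}+\mathcal O(s^{n-2}).
\]

\smallskip
(c) We use \eqref{split} with $\alpha=\frac54$ and $p=2$, and we put $R_z:=(L^{(N)}-z)^{-1}P_F$. Since $(\Bb)^2\ge\tau^2-1$ for large $\tau$,
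\[
(B-z)^{-1}=\cV R_z\cV^*+\mathcal O(\tau^{-1}).
\]
The operators $R_z$ and $R_z^*=R_{\bar z}$ are uniformly bounded from $L^2$ to $H^1$. By \eqref{q2} and \eqref{q3}, $\|(\cV-J)\xi\|\le C\tau^{-3/2}\|\xi\|_1$ on $F$. Hence $\cV R_z\cV^*=JR_zJ^*+\mathcal O(\tau^{-3/2})$. Moreover $R_z=(L^{(N)}-z)^{-1}+\mathcal O(\tau^{-\alpha})$, and $(L^{(N)}-z)^{-1}=(D-z)^{-1}+\mathcal O(\tau^{-1})$ by admissibility. This gives the upper bound.

For the lower bound, fix on each side of $\partial\cK$ a non-zero smooth section with compact support outside the collar. Let $\Psi$ be the one on a side where $|w|=\tau$. The operator in (c) maps $(B-z)\Psi$ to $\Psi$, and $\|(B-z)\Psi\|\le C\tau\|\Psi\|$. \qed

\begin{rem}\label{sharp1}
Let $\cK$ be the unit ball of $\RR^n$. Then $D_t=D/(1+t)$, and the eigenvalues of $D$ are $\pm(\frac{n-1}2+k)$, $k=0,1,\dots$ \cite[Section 2.1]{Gin}. By \eqref{L12}, $L_1=-(x+y)D$ and $L_2=2(x^2+xy+y^2)D$. Theorem~\ref{main2} with $N=2$ gives
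\[
\lambda_j(B)-\lambda_j(D_{x+y})=(x^2+y^2)\lambda_j(D)+\mathcal O(\ell_j^2\tau^{-3}).
\]
Since $x^2+y^2\ge\frac1{4\tau^2}$, the left-hand side has the exact size $\ell_j\tau^{-2}$ for all $j$ with $\ell_j\le c\tau$, whatever the ratio of the masses.
\end{rem}

\begin{rem}\label{sharp2}
Keep the unit ball and take $M=\infty$. Then $\Bb$ has compact resolvent. By Theorem~\ref{main3}, $A_m$ has an eigenvalue $\mu$ with $\mu^2=\Theta_1+o(1)$, so that $(1+x)|\mu|=|m|-\frac12+o(1)$. If $|m|\to\infty$ along $\frac{n-1}2+\NN$, the distance from $\mu$ to $\sigma(D_x)$ tends to $\frac12$. Hence, for every $\varepsilon>0$, the estimate \eqref{est1} fails in the range $\lambda^2\le\Theta_1+\varepsilon$.
\end{rem}

\end{document}
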